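\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lib}{\mathfrak{Lib}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\dmrd}{\mathfrak{dmrd}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}

\title{A newform decomposition of double shuffle Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Racinet attached to each finite commutative group $\Gamma$ a graded Lie algebra $\dmr_0(\Gamma)$, which for $\Gamma=\mu_N$
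governs the double shuffle relations between cyclotomic multiple zeta values. We determine how this Lie algebra depends on
$\Gamma$. The common kernel of its zeta characters is a direct sum of new parts, one for each quotient of $\Gamma$, and the
zeta characters all vanish unless $\Gamma$ is cyclic. For $\Gamma=\mu_N$, the old summands form a complement to the solutions
of the distribution relations; this gives, in each weight and level, a formula for the number of distribution relations which are
independent of the double shuffle relations. We also compute the depth one part of $\dmr_0(\Gamma)$ for every $\Gamma$.
The dimensions of the new parts themselves are not computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\geq 1$ and let $\mu_N\subset\C^\times$ be the group of $N$-th roots of unity. The numbers
$$
L(k_1,\ldots,k_m;\zeta_1,\ldots,\zeta_m):=\sum_{n_1>\cdots>n_m>0}
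\frac{\zeta_1^{n_1}\cdots\zeta_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}},
$$
where $k_i\geq1$, $\zeta_i\in\mu_N$ and $(k_1,\zeta_1)\neq(1,1)$, are called multiple $L$-values (MLVs) of weight
$k_1+\cdots+k_m$ and depth $m$. They satisfy two classical families of relations. The regularized double shuffle relations
(\cite{IKZ,Rac}) compare two ways of expanding a product. The distribution relations (\cite{Gon,Rac}) compare level $N$ with the
levels dividing $N$.

Racinet \cite{Rac} encodes the MLVs in a series $\mathscr I$ in noncommuting variables $x_0$ and $x_\sigma$, $\sigma\in\mu_N$.
The first family of relations then says that $G=\mathscr I$ satisfies
\begin{equation}\label{eq:DS}
(G|1)=1,\quad (G|x_0)=(G|x_1)=0,\quad \Delta(G)=G\otimes G,\quad \Delta_*(G_\star)=G_\star\otimes G_\star .
\end{equation}
Here $(G|w)$ is the coefficient of the word $w$ in $G$; the rest of the notation is recalled in \S\ref{sect:notation}.
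These equations make sense over any commutative $\Q$-algebra $\Bbbk$, and with $\mu_N$ replaced by any finite commutative group
$\Gamma$. Let us call {\it parameters} of a solution $G$ the scalars $(G|x_0x_1)$ and $(G|x_\sigma)-(G|x_{\sigma^{-1}})$,
$\sigma\in\Gamma$.

\begin{thm}[\cite{Rac}, Th.~I, \S3.2.3]\label{thm:racinet}
Let $\Gamma=\mu_N$. The solutions of \eqref{eq:DS} with parameters $0$ form a prounipotent $\Q$-group scheme ${\sf DMR}_0$.
The complex solutions with the same parameters as $\mathscr I$ form a torsor under ${\sf DMR}_0(\C)$.
\end{thm}

The Lie algebra of ${\sf DMR}_0$ is the completion of a graded Lie algebra $\dmr_0(\Gamma)$, which is defined for all $\Gamma$.
Enriquez and Furusho \cite{EF} identified it, up to a two-dimensional central summand, with the stabilizer of $\Delta_*$. Their
motivation was the problem of computing the dimensions of its homogeneous components $\dmr_0(\Gamma)[n]$.

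Let us recall what is known about this problem. The Lie algebra $\dmr_0(1)$ contains the Grothendieck-Teichm\"uller Lie algebra
(\cite{Fur}), which is now known to be free on one generator in each odd degree $\geq 3$ (\cite{Br,OAI}; see also \cite{Hi,W}).
The two are expected to be equal. This remains open, and the present paper does not settle it.

For $N>1$, there is a second Lie algebra $\dmrd_0(\mu_N)\subset\dmr_0(\mu_N)$, obtained by imposing the distribution relations
(\cite{Rac}), and one would like to know how the two differ. The low weights were explored in \cite{Zh,BBV}. For instance, it was
found by computer in \cite{BBV} that when $N=2$, the distribution relations start to bring new information in weight $8$. In
weight $2$, Bachmann and Yaddaden \cite{BY} proved a conjecture of Zhao according to which part of the distribution relations
follows from the other standard relations.

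We answer this question in all weights and levels, as a consequence of a structure theorem valid for arbitrary $\Gamma$. Its
ingredients are the following:

\par 1) for $\psi\in\dmr_0(\Gamma)[n]$, the {\it depth one part} of $\psi$ is the function $f_\psi:\Gamma\to\Q$,
$\sigma\mapsto(\psi|x_0^{n-1}x_\sigma)$. The linear form $\psi\mapsto f_\psi(1)$ corresponds to $\zeta(n)$, and will be called a
zeta character;

\par 2) the common kernel $\kk(\Gamma)$ of the zeta characters of degrees $\geq2$ is an ideal of $\dmr_0(\Gamma)\oplus\Q x_1$.
For each subgroup $K\subset\Gamma$, the projection $p_K:\Gamma\to\Gamma/K$ induces Lie algebra morphisms
$p_{K*}:\kk(\Gamma)\to\kk(\Gamma/K)$ and $p_K^*:\kk(\Gamma/K)\to\kk(\Gamma)$ (see \S\ref{sect:k});

\par 3) the {\it new part} $\nn(\Gamma)\subset\kk(\Gamma)$ is the intersection of the kernels of the $p_{K*}$, $K\neq 1$.

\noindent
Denote by $\rk\Gamma$ the minimal number of generators of $\Gamma$. We prove (see \S\ref{sect:dec}):

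\begin{thm}\label{thm:dec}
Let $\Gamma$ be a finite commutative group.

{\rm (a)} For $n\geq2$, the codimension $\varepsilon_n(\Gamma)$ of $\kk(\Gamma)[n]$ in $\dmr_0(\Gamma)[n]$ is $1$ if $n$ is odd
and $\Gamma$ is cyclic, and is $0$ otherwise.

{\rm (b)} The maps $p_K^*$ are injective, and
$$
\kk(\Gamma)=\bigoplus_{K\subset\Gamma}V_K,\quad\text{where}\quad V_K:=p_K^*\,\nn(\Gamma/K).
$$
One has $\langle V_K,V_{K'}\rangle\subset V_{K\cap K'}$.

{\rm (c)} If $\Gamma\neq1$, then $\nn(\Gamma)$ vanishes in degrees $<\rk\Gamma$ and is nonzero in degree $\rk\Gamma$.
\end{thm}

For cyclic groups, the summands $V_K$ with $K\neq1$ measure exactly the failure of the distribution relations
(see \S\ref{sect:dist}):

\begin{thm}\label{thm:dist}
For $N\geq1$ and $n\geq2$, one has
$$
\dmr_0(\mu_N)[n]=\dmrd_0(\mu_N)[n]\oplus\bigoplus_{1\neq K\subset\mu_N}V_K[n].
$$
Consequently, setting $\varepsilon_n:=1$ for $n$ odd and $\varepsilon_n:=0$ for $n$ even,
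\begin{equation}\label{eq:dim:dist}
\dim\dmr_0(\mu_N)[n]-\varepsilon_n=\sum_{M|N}\big(\dim\dmrd_0(\mu_M)[n]-\varepsilon_n\big).
\end{equation}
\end{thm}

So the dimension problems with and without distribution relations are equivalent. For $N$ prime, the codimension of
$\dmrd_0(\mu_N)[n]$ in $\dmr_0(\mu_N)[n]$ is $\dim\dmr_0(1)[n]-\varepsilon_n$, whatever the value of $N$. This number is first
nonzero for $n=8$, in agreement with the observation of \cite{BBV}.

In depth one, the answer is explicit (see \S\ref{sect:depth:one}):

\begin{thm}\label{thm:depth}
Let $\Gamma$ be a finite commutative group and $n\geq2$. A function $f:\Gamma\to\Q$ is the depth one part of an element of
$\dmr_0(\Gamma)[n]$ if and only if
\begin{align}
&f(\sigma^{-1})=(-1)^{n-1}f(\sigma)&&\text{for all }\sigma\in\Gamma,\label{eq:parity}\\
&\sum_{\sigma\in K}f(\sigma)=|K|^{1-n}f(1)&&\text{for all subgroups }K\subset\Gamma.\label{eq:gauss}
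\end{align}
\end{thm}

The proofs are elementary, given the results of \cite{Rac}. The maps $p_{K*},p_K^*$ on free algebras are due to Racinet, who uses
such maps to state the distribution relations; see also the end of \cite{EF}, \S3. The point here is to control their effect on
the regularization term. The terminology of old and new parts is borrowed from the theory of modular forms (\cite{AL}).

In \S\ref{sect:funct}, we study the functoriality in $\Gamma$ of the double shuffle equations. In \S\ref{sect:dec}, we prove
Thm.~\ref{thm:dec}. The comparison with the distribution relations occupies \S\ref{sect:dist}, and the computation in depth one
occupies \S\ref{sect:depth:one}.

\section{Functoriality of the double shuffle equations}\label{sect:funct}

In \S\ref{sect:notation}, we fix the notation and state the results of \cite{Rac} which will be used. In \S\ref{sect:maps}, we
check that the maps attached to a group morphism respect the Ihara bracket and the harmonic coproduct. In \S\ref{sect:corr}, we
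show that the regularization term is forced by the equations. We deduce from this a multiplication formula in
\S\ref{sect:gauss}, and the functoriality of $\kk(\Gamma)$ in \S\ref{sect:k}.

\subsection{The Lie algebra $\dmr_0(\Gamma)$}\label{sect:notation}

We follow the conventions of \cite{Rac} and \cite{EF}, \S2.

\subsubsection{The Ihara bracket}
Let $\Gamma$ be a finite commutative group, written multiplicatively, and let
$X=X_\Gamma:=\{x_0\}\sqcup\{x_\sigma\,|\,\sigma\in\Gamma\}$. The free algebra $\Q\langle X\rangle$ is graded by word length,
and $[n]$ denotes the component of degree $n$. The {\it depth} of a word is the number of its letters other than $x_0$. Let
$\Delta$ be the coproduct for which the letters are primitive, and let $\Lib(X)\subset\Q\langle X\rangle$ be the free Lie algebra.

For $\sigma\in\Gamma$, let $t_\sigma$ be the algebra automorphism $x_0\mapsto x_0$, $x_\tau\mapsto x_{\sigma\tau}$. For
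$\psi\in\Lib(X)$, define a derivation $d_\psi$ and a linear endomorphism $s_\psi$ of $\Q\langle X\rangle$ by
$$
d_\psi(x_0)=0,\qquad d_\psi(x_\sigma)=[x_\sigma,t_\sigma(\psi)],\qquad s_\psi(w)=\psi w+d_\psi(w).
$$
The Ihara bracket $\langle\psi,\psi'\rangle:=s_\psi(\psi')-s_{\psi'}(\psi)$ is a Lie bracket on $\Lib(X)$, for which $x_1$ is
central. One has $s_{\langle\psi,\psi'\rangle}=[s_\psi,s_{\psi'}]$ and $s_\psi(1)=\psi$. The corresponding group law is
$G\circledast H=G\cdot\mathrm{aut}_G(H)$, where $\mathrm{aut}_G$ is the algebra automorphism $x_0\mapsto x_0$,
$x_\sigma\mapsto t_\sigma(G)^{-1}x_\sigma t_\sigma(G)$.

\subsubsection{The harmonic coproduct}
Let $\Q\langle Y\rangle\subset\Q\langle X\rangle$ be the subalgebra freely generated by the $y_{n,\sigma}:=x_0^{n-1}x_\sigma$,
$n\geq1$, $\sigma\in\Gamma$. Its coproduct $\Delta_*$ is the algebra morphism such that
$$
\Delta_*(y_{n,\sigma})=y_{n,\sigma}\otimes1+1\otimes y_{n,\sigma}
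+\sum_{\substack{a+b=n\\a,b\geq1}}\ \sum_{\alpha\beta=\sigma}y_{a,\alpha}\otimes y_{b,\beta}.
$$
For elements of $\Q\langle Y\rangle$, the words primitive and group-like will always refer to $\Delta_*$. Let $w\mapsto w_Y$ be
the linear map $\Q\langle X\rangle\to\Q\langle Y\rangle$ which kills the words ending in $x_0$, fixes $1$, and satisfies
$$
(y_{n_1,\sigma_1}y_{n_2,\sigma_2}\cdots y_{n_r,\sigma_r})_Y
=y_{n_1,\sigma_1}y_{n_2,\sigma_2\sigma_1^{-1}}\cdots y_{n_r,\sigma_r\sigma_{r-1}^{-1}}.
$$
This is the map $\mathbf q\circ\pi_Y$ of \cite{EF}. For a series $G$, and for $\psi\in\Lib(X)[n]$, set
\begin{align*}
G_\star&:=\exp\Big(\sum_{n\geq2}\frac{(-1)^{n-1}}n(G|x_0^{n-1}x_1)\,y_{1,1}^n\Big)\cdot G_Y,\\
\psi_*&:=\psi_Y+\frac{(-1)^{n-1}}nf_\psi(1)\,y_{1,1}^n,\qquad\text{where}\quad f_\psi(\sigma):=(\psi|x_0^{n-1}x_\sigma).
\end{align*}

\begin{defin}[\cite{Rac}, \S\S3.3.1 and 3.3.8]
The space $\dmr_0(\Gamma)[1]$ is spanned by the $x_\sigma+x_{\sigma^{-1}}$, $\sigma\neq1$. For $n\geq2$, the space
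$\dmr_0(\Gamma)[n]$ consists of the $\psi\in\Lib(X)[n]$ such that $\psi_*$ is primitive, with the additional condition
$f_\psi(1)=0$ when $n=2$ and $|\Gamma|\leq2$.
\end{defin}

\begin{prop}[\cite{Rac}, \S3.3 and Prop.~4.1]\label{prop:racinet}
The space $\dmr_0(\Gamma)$ is a Lie subalgebra of $(\Lib(X),\langle,\rangle)$. For any $\psi\in\dmr_0(\Gamma)[n]$, the function
$f_\psi$ satisfies \eqref{eq:parity}.
\end{prop}

\subsubsection{Polylogarithmic elements}
For $n\geq2$ and $z$ a root of unity, set
$$
\lambda_n(z):=\Li_n(z)+(-1)^{n-1}\Li_n(z^{-1}),\qquad\text{where}\quad \Li_n(z):=\sum_{m\geq1}\frac{z^m}{m^n}.
$$
The next statement comes from \cite{Rac}, \S5, and follows a construction of Drinfeld. We recall the argument.

\begin{lemma}\label{lemma:polylog}
For $N\geq1$ and $n\geq2$, there exists $\psi_{n,N}\in\dmr_0(\mu_N)[n]\otimes\C$ with depth one part $\lambda_n$.
\end{lemma}

\begin{proof}
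Let $\mathscr I'$ be the image of $\mathscr I$ under $x_0\mapsto-x_0$, $x_\sigma\mapsto-x_{\sigma^{-1}}$. It satisfies
\eqref{eq:DS} and has the same parameters as $\mathscr I$. By Thm.~\ref{thm:racinet},
$\mathscr I=\exp_\circledast(\psi)\circledast\mathscr I'$ for some $\psi$ in the completion of $\dmr_0(\mu_N)\otimes\C$. Modulo
words of depth $\geq2$, this reads $\mathscr I=\psi+\mathscr I'$. As $(\mathscr I|x_0^{n-1}x_\sigma)=\Li_n(\sigma)$, the degree $n$
component of $\psi$ has the required property.
\end{proof}

\subsection{The maps $\varphi^*$ and $\varphi_*$}\label{sect:maps}

Let $\varphi:\Gamma\to\Gamma'$ be a morphism of finite commutative groups. Define an algebra morphism
$\varphi^*:\Q\langle X_{\Gamma'}\rangle\to\Q\langle X_\Gamma\rangle$ by
$$
\varphi^*(x_0)=x_0,\qquad\varphi^*(x_{\sigma'})=\sum_{\varphi(\sigma)=\sigma'}x_\sigma.
$$
If $\varphi$ is {\it surjective}, with kernel of order $d$, define also an algebra morphism
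$\varphi_*:\Q\langle X_\Gamma\rangle\to\Q\langle X_{\Gamma'}\rangle$ by
$$
\varphi_*(x_0)=d\,x_0,\qquad\varphi_*(x_\sigma)=x_{\varphi(\sigma)}.
$$
In that case $\varphi_*\varphi^*$ multiplies each letter by $d$, so
\begin{equation}\label{eq:push:pull}
\varphi_*\varphi^*=d^n\,\mathrm{id}\quad\text{in degree }n.
\end{equation}

\begin{lemma}\label{lemma:funct}
The maps $\varphi^*$ and $\varphi_*$ are compatible with $\Delta$, with the Ihara bracket, with $w\mapsto w_Y$, and with
$\Delta_*$.
\end{lemma}

\begin{proof}
Both maps send letters to linear combinations of letters, hence respect $\Delta$. One has
$t_\sigma\varphi^*=\varphi^*t_{\varphi(\sigma)}$ and $\varphi_*t_\sigma=t_{\varphi(\sigma)}\varphi_*$. Evaluating on letters, one
deduces $d_{\varphi^*\psi}\,\varphi^*=\varphi^*d_\psi$ and $d_{\varphi_*\psi}\,\varphi_*=\varphi_*d_\psi$, which gives the
compatibility with the bracket. The bijection
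$(\sigma_1,\ldots,\sigma_r)\mapsto(\sigma_1,\sigma_2\sigma_1^{-1},\ldots,\sigma_r\sigma_{r-1}^{-1})$ commutes with $\varphi$, which
gives the compatibility with $w\mapsto w_Y$.

Finally, $\varphi^*(y_{n,\sigma'})=\sum_{\varphi(\sigma)=\sigma'}y_{n,\sigma}$. For $a,b\geq 1$ with $a+b=n$, the components of
bidegree $(a,b)$ of $\Delta_*\varphi^*(y_{n,\sigma'})$ and of $(\varphi^*)^{\otimes2}\Delta_*(y_{n,\sigma'})$ are both equal to
$\sum_{\varphi(\alpha\beta)=\sigma'}y_{a,\alpha}\otimes y_{b,\beta}$. Similarly
$\varphi_*(y_{n,\sigma})=d^{n-1}y_{n,\varphi(\sigma)}$, and each factorization $\varphi(\sigma)=\alpha'\beta'$ lifts to exactly $d$
factorizations $\sigma=\alpha\beta$. Therefore
$$
\varphi_*^{\otimes2}\Big(\sum_{\alpha\beta=\sigma}y_{a,\alpha}\otimes y_{b,\beta}\Big)
=d^{n-1}\sum_{\alpha'\beta'=\varphi(\sigma)}y_{a,\alpha'}\otimes y_{b,\beta'},
$$
as required.
\end{proof}

\subsection{Uniqueness of the regularization term}\label{sect:corr}

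Let $\mathrm{ev}_t$ be the algebra morphism which takes $y_{1,1}$ to an indeterminate $t$ and the other $y_{n,\sigma}$ to $0$. The
following is a well-known form of Newton's identities (compare \cite{IKZ}).

\begin{lemma}\label{lemma:newton}
If $P\in\Bbbk\langle\langle Y\rangle\rangle$ is group-like with constant term $1$, then
$$
\log\mathrm{ev}_t(P)=\sum_{n\geq1}\frac{(-1)^{n-1}}n(P|y_{n,1})\,t^n.
$$
\end{lemma}

\begin{proof}
Fix $n$. The composition of the iterated coproduct with $\mathrm{ev}_{t_1}\otimes\cdots\otimes\mathrm{ev}_{t_n}$ takes $P$ to
$\prod_i\mathrm{ev}_{t_i}(P)$. It takes $y_{k,1}$ to the $k$-th elementary symmetric function of $t_1,\ldots,t_n$, and
$y_{k,\sigma}$ to $0$ for $\sigma\neq1$. Extend scalars to $\Bbbk\otimes\Q(\mu_n)$ and let the $t_i$ be the $\omega t$,
$\omega\in\mu_n$. The $n$-th elementary symmetric function becomes $(-1)^{n-1}t^n$ and the others vanish. Hence
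$$
\prod_{\omega\in\mu_n}\mathrm{ev}_{\omega t}(P)=1+(-1)^{n-1}(P|y_{n,1})\,t^n+O(t^{n+1}).
$$
It remains to compare the coefficients of $t^n$ in the logarithms of both sides.
\end{proof}

Let $\psi\in\Lib(X)[n]$ with $n\geq2$, and let $c\in\Q$ be such that $Q:=\psi_Y+\frac{(-1)^{n-1}}nc\,y_{1,1}^n$ is primitive. Since
$\psi$ is a Lie polynomial, $(\psi_Y|y_{1,1}^n)=(\psi|x_1^n)=0$. Lemma \ref{lemma:newton}, applied to $P=1+\epsilon Q$ over
$\Q[\epsilon]/(\epsilon^2)$, then gives $c=(Q|y_{n,1})=f_\psi(1)$. We have shown:

\begin{lemma}\label{lemma:unique}
Let $n\geq2$ and $\psi\in\Lib(X)[n]$. If $\psi_Y+\frac{(-1)^{n-1}}nc\,y_{1,1}^n$ is primitive, then $c=f_\psi(1)$.
\end{lemma}

\subsection{A multiplication formula}\label{sect:gauss}

\begin{prop}\label{prop:gauss}
Let $G$ be a solution of \eqref{eq:DS} over a commutative $\Q$-algebra, and let $n\geq2$. For each subgroup $K\subset\Gamma$,
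\begin{equation}\label{eq:gauss:G}
\sum_{\sigma\in K}(G|x_0^{n-1}x_\sigma)=|K|^{1-n}\,(G|x_0^{n-1}x_1).
\end{equation}
If $\Gamma$ is not cyclic, then $(G|x_0^{n-1}x_1)=0$.
\end{prop}

\begin{proof}
Set $z_m:=(G|x_0^{m-1}x_1)$ and $G':=p_{K*}G$. By Lemma \ref{lemma:funct}, the series
$$
P:=p_{K*}(G_\star)=\exp\Big(\sum_{m\geq2}\frac{(-1)^{m-1}}mz_m\,y_{1,1}^m\Big)\cdot G'_Y
$$
is group-like. As $G'$ is group-like for $\Delta$, one has $\mathrm{ev}_t(G'_Y)=\sum_k(G'|x_1^k)t^k=e^{(G'|x_1)t}$. The coefficient
of $t^n$ in $\log\mathrm{ev}_t(P)$ is therefore $\frac{(-1)^{n-1}}nz_n$, and Lemma \ref{lemma:newton} gives
$$
z_n=(P|y_{n,1})=(G'|x_0^{n-1}x_1)=|K|^{n-1}\sum_{\sigma\in K}(G|x_0^{n-1}x_\sigma).
$$

If $\Gamma$ is not cyclic, it contains a subgroup $K\simeq(\Z/p)^2$ for some prime $p$. The $p+1$ subgroups of order $p$ of $K$
cover each element $\neq1$ of $K$ once. So \eqref{eq:gauss:G} implies $p^{2-2n}z_n=(p+1)p^{1-n}z_n-p\,z_n$, that is,
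$(p^{1-n}-1)(p^{1-n}-p)z_n=0$. Hence $z_n=0$.
\end{proof}

If $\psi\in\dmr_0(\Gamma)[n]$, then $1+\epsilon\psi$ is a solution of \eqref{eq:DS} over $\Q[\epsilon]/(\epsilon^2)$. Therefore:

\begin{cor}\label{cor:gauss}
Let $n\geq2$ and $\psi\in\dmr_0(\Gamma)[n]$. Then $f_\psi$ satisfies \eqref{eq:gauss}. If $\Gamma$ is not cyclic, then
$f_\psi(1)=0$.
\end{cor}

\subsection{The Lie algebra $\kk(\Gamma)$}\label{sect:k}

\begin{defin}
Set $\kk(\Gamma)[1]:=\dmr_0(\Gamma)[1]\oplus\Q x_1$ and, for $n\geq2$,
$$
\kk(\Gamma)[n]:=\{\psi\in\dmr_0(\Gamma)[n]\ |\ f_\psi(1)=0\}.
$$
Let $\kk(\Gamma)$ be the direct sum of these spaces.
\end{defin}

The words occurring in elements of $\dmr_0(\Gamma)\oplus\Q x_1$ have depth $\geq1$, so those occurring in their brackets have
depth $\geq2$. Thus $\kk(\Gamma)$ is an ideal of $\dmr_0(\Gamma)\oplus\Q x_1$, with abelian quotient. By Lemma \ref{lemma:unique}
with $c=0$,
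\begin{equation}\label{eq:k}
\kk(\Gamma)[n]=\{\psi\in\Lib(X)[n]\ |\ \psi_Y\text{ is primitive}\}\qquad(n\geq2).
\end{equation}
In degree $1$, the space $\kk(\Gamma)$ consists of the $\sum_\sigma f(\sigma)x_\sigma$ with $f(\sigma^{-1})=f(\sigma)$.
Together with Lemma \ref{lemma:funct}, this gives:

\begin{prop}\label{prop:k}
Any morphism $\varphi:\Gamma\to\Gamma'$ induces a graded Lie algebra morphism $\varphi^*:\kk(\Gamma')\to\kk(\Gamma)$. If $\varphi$
is surjective, it also induces a graded Lie algebra morphism $\varphi_*:\kk(\Gamma)\to\kk(\Gamma')$.
\end{prop}

\begin{remark}
In \cite{EF}, the action used to define the stabilizer of $\Delta_*$ is twisted by a morphism $\theta$, which accounts for
regularization. In degrees $\geq2$, $\kk(\Gamma)$ is the part of the stabilizer on which $\theta(\psi)=\psi$. By
Cor.~\ref{cor:gauss}, this is the whole stabilizer in these degrees when $\Gamma$ is not cyclic.
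\end{remark}

\section{Decomposition of $\dmr_0(\Gamma)$}\label{sect:dec}

This section contains the proof of Thm.~\ref{thm:dec}. Part (a) is treated in \S\ref{sect:zeta}. In \S\ref{sect:idem}, we construct
commuting idempotent endomorphisms of $\kk(\Gamma)$ and obtain part (b) by diagonalizing them. In \S\ref{sect:fourier}, we describe
the summands in terms of characters of $\Gamma$, which gives part (c). Dimension formulas are collected in \S\ref{sect:dim}.

\subsection{The zeta characters}\label{sect:zeta}

Let $n\geq2$. The form $\psi\mapsto f_\psi(1)$ on $\dmr_0(\Gamma)[n]$ is zero if $n$ is even, by Prop.~\ref{prop:racinet}, and if
$\Gamma$ is not cyclic, by Cor.~\ref{cor:gauss}. If $n$ is odd and $\Gamma\simeq\mu_N$, its complexification takes the value
$\lambda_n(1)=2\zeta(n)\neq0$ on $\psi_{n,N}$. This proves Thm.~\ref{thm:dec} (a).

\subsection{The idempotents $e_K$}\label{sect:idem}

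For a subgroup $K\subset\Gamma$, let $e_K$ be the algebra endomorphism of $\Q\langle X\rangle$ given by
$$
e_K(x_0)=x_0,\qquad e_K(x_\sigma)=\frac1{|K|}\sum_{\kappa\in K}x_{\sigma\kappa}.
$$
In degree $n$, it is equal to $|K|^{-n}p_K^*p_{K*}$. By Prop.~\ref{prop:k}, it restricts to a graded Lie algebra endomorphism of
$\kk(\Gamma)$. By \eqref{eq:push:pull}, $p_K^*$ is injective and $p_{K*}:\kk(\Gamma)\to\kk(\Gamma/K)$ is surjective. So on
$\kk(\Gamma)$,
\begin{equation}\label{eq:ker:im}
\Ker(e_K)=\Ker(p_{K*}),\qquad\operatorname{Im}(e_K)=p_K^*\,\kk(\Gamma/K).
\end{equation}
Evaluating on letters, one finds
\begin{equation}\label{eq:ee}
e_1=\mathrm{id},\qquad e_Ke_{K'}=e_{KK'},\qquad e_K\,p_H^*=p_H^*\,e_{KH/H}
\end{equation}
for all subgroups $K,K',H$.

The $e_K$ are thus commuting idempotents, and $\kk(\Gamma)$ is the direct sum of their joint eigenspaces. Consider a nonzero joint
eigenspace. By \eqref{eq:ee}, $e_{KK'}$ acts on it by $1$ if and only if both $e_K$ and $e_{K'}$ do. So the $K$ for which $e_K$ acts
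by $1$ are exactly the subgroups of some subgroup $H$. (This is the usual splitting of the M\"obius algebra of a lattice, see
\cite{So}.) Hence
$$
\kk(\Gamma)=\bigoplus_HE_H,\qquad
E_H:=\{\psi\ |\ e_K\psi=\psi\text{ if }K\subset H,\ \ e_K\psi=0\text{ if }K\not\subset H\}.
$$
By \eqref{eq:ker:im}, any element of $E_H$ has the form $p_H^*\phi$ with $\phi\in\kk(\Gamma/H)$. By the last identity of
\eqref{eq:ee}, such an element belongs to $E_H$ if and only if $e_L\phi=0$ for each subgroup $L\neq1$ of $\Gamma/H$. By
\eqref{eq:ker:im}, this means that $\phi\in\nn(\Gamma/H)$. So $E_H=V_H$.

Let $\psi\in V_H$ and $\psi'\in V_{H'}$. Then $e_K\langle\psi,\psi'\rangle=\langle e_K\psi,e_K\psi'\rangle$ is equal to
$\langle\psi,\psi'\rangle$ if $K\subset H\cap H'$, and to $0$ otherwise. So $\langle\psi,\psi'\rangle\in V_{H\cap H'}$. This proves
Thm.~\ref{thm:dec} (b).

\subsection{The lowest degree of $\nn(\Gamma)$}\label{sect:fourier}

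Let $\hat\Gamma:=\operatorname{Hom}(\Gamma,\C^\times)$ and, for $\chi\in\hat\Gamma$, set
$\xi_\chi:=\sum_\sigma\chi(\sigma)x_\sigma$. The algebra $\C\langle X\rangle$ is freely generated by $x_0$ and the $\xi_\chi$. One
has
\begin{equation}\label{eq:fourier}
e_K(\xi_\chi)=\begin{cases}\xi_\chi&\text{if }K\subset\Ker\chi,\\0&\text{otherwise,}\end{cases}
\qquad\quad d_{\xi_\chi}(\xi_{\chi'})=[\xi_{\chi'\chi^{-1}},\xi_\chi],
\end{equation}
the second formula because $t_\sigma(\xi_\chi)=\chi(\sigma)^{-1}\xi_\chi$. The first formula implies:

\begin{lemma}\label{lemma:fourier}
An element of $\kk(\Gamma)\otimes\C$ lies in $V_H\otimes\C$ if and only if, in each of its words in $x_0$ and the $\xi_\chi$, the
kernels of the characters which occur have intersection $H$.
\end{lemma}

For $H=1$, the characters occurring in each word generate $\hat\Gamma$. So all the words of an element of $\nn(\Gamma)$ have depth
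$\geq r:=\rk\Gamma$, and $\nn(\Gamma)$ vanishes in degrees $<r$.

Assume $\Gamma\neq1$, and write $\hat\Gamma$ as a direct product of $r$ nontrivial cyclic groups with generators
$\chi_1,\ldots,\chi_r$. The element $\phi_i:=\xi_{\chi_i}+\xi_{\chi_i^{-1}}$ lies in $V_{\Ker\chi_i}[1]\otimes\C$. By part (b),
$$
\phi:=\langle\phi_1,\langle\phi_2,\ldots\langle\phi_{r-1},\phi_r\rangle\ldots\rangle\rangle\in\nn(\Gamma)[r]\otimes\C.
$$
Let $J$ be the two-sided ideal generated by the $\xi_\chi$ such that $\chi$ has at least two nontrivial components. Fix $i$, and let
$w$ be a word in letters $\xi_{\chi'}$, where each $\chi'$ is nontrivial and has trivial $i$-th component. By \eqref{eq:fourier},
$d_{\phi_i}(w)\in J$, so that $s_{\phi_i}(w)\equiv\phi_iw$ modulo $J$. Moreover, the characters occurring in $s_{\phi_i}(w)$ are
nontrivial, and their components other than the $i$-th are trivial or come from $w$. By induction, for distinct
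$i_1,\ldots,i_k$,
$$
s_{\phi_{i_1}}\cdots s_{\phi_{i_k}}(1)\equiv\phi_{i_1}\cdots\phi_{i_k}\pmod J.
$$
Since $\phi=[s_{\phi_1},[s_{\phi_2},\ldots]](1)$, it is congruent modulo $J$ to the ordinary commutator
$[\phi_1,[\phi_2,\ldots]]$. This is nonzero in the free algebra $\C\langle X\rangle/J$, where the $\phi_i$ are linearly independent
of degree $1$. So $\phi\neq0$, which proves Thm.~\ref{thm:dec} (c). \hfill\qed

\subsection{Dimension formulas}\label{sect:dim}

Thm.~\ref{thm:dec} gives at once:

\begin{cor}\label{cor:dim}
For $n\geq2$,
$$
\dim\dmr_0(\Gamma)[n]=\varepsilon_n(\Gamma)+\sum_{\substack{K\subset\Gamma\\ \rk(\Gamma/K)\leq n}}\dim\nn(\Gamma/K)[n].
$$
In particular, the dimensions in degree $n$ for all $\Gamma$ are determined by those for the groups of rank $\leq n$.
\end{cor}

Let $p$ be a prime. The number of subgroups of index $p^r$ in $(\Z/p)^k$ is $\prod_{i=0}^{r-1}\frac{p^k-p^i}{p^r-p^i}$, a polynomial
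of degree $r$ in $p^k$. As $\nn((\Z/p)^n)[n]\neq0$, we obtain:

\begin{cor}
Fix a prime $p$ and $n\geq2$. For $k\geq2$, the dimension of $\dmr_0((\Z/p)^k)[n]$ is given by a polynomial in $p^k$ of degree
exactly $n$.
\end{cor}

\section{Comparison of $\dmr_0(\mu_N)$ and $\dmrd_0(\mu_N)$}\label{sect:dist}

We fix $N\geq1$ and $n\geq2$. In \S\ref{sect:primes}, we reduce the distribution relations to those attached to the prime divisors
of $N$. In \S\ref{sect:D}, we express each of the latter as the kernel of an endomorphism of $\dmr_0(\mu_N)[n]$, and compute its
image. Thm.~\ref{thm:dist} follows in \S\ref{sect:proof:dist}.

\subsection{The distribution relations}\label{sect:primes}

For $d$ dividing an integer $M$, let $p^d:\mu_M\to\mu_{M/d}$ be the map $z\mapsto z^d$, and let $i_d:\mu_{M/d}\to\mu_M$ be the
inclusion.

\begin{defin}[\cite{Rac}, \S3.3]
For $n\geq2$, $\dmrd_0(\mu_N)[n]$ is the space of all $\psi\in\dmr_0(\mu_N)[n]$ such that $p^d_*\psi=i_d^*\psi$ for each $d|N$.
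\end{defin}

If $dd'$ divides $N$, the preimage of $\mu_{N/dd'}$ under $p^{d'}:\mu_N\to\mu_{N/d'}$ is $\mu_{N/d}$. Hence
$p^{d'}_*i_d^*=i_d^*p^{d'}_*$. If $\psi$ satisfies the conditions for $d$ and $d'$, then
$$
p^{dd'}_*\psi=p^{d'}_*i_d^*\psi=i_d^*p^{d'}_*\psi=i_{dd'}^*\psi.
$$
It is therefore enough to impose the conditions for prime $d$.

\subsection{The operators $D_\ell$}\label{sect:D}

Let $\ell$ be a prime divisor of $N$, and let $m_\ell:=i_\ell\circ p^\ell$ be the $\ell$-th power endomorphism of $\mu_N$. On
$\Q\langle X\rangle[n]$, set
$$
D_\ell:=\ell^{-n}(p^\ell)^*(p^\ell_*-i_\ell^*)=e_{\mu_\ell}-\ell^{-n}m_\ell^*.
$$
Since $(p^\ell)^*$ is injective, $D_\ell\psi=0$ if and only if $p^\ell_*\psi=i_\ell^*\psi$. Set
$$
O_\ell:=(p^\ell)^*\,\kk(\mu_{N/\ell})[n]=\bigoplus_{K\supset\mu_\ell}V_K[n],
$$
where the second equality comes from \S\ref{sect:idem}.

\begin{lemma}\label{lemma:D}
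The operator $D_\ell$ maps $\dmr_0(\mu_N)[n]$ into $O_\ell$, and restricts to an automorphism of $O_\ell$. The operators $D_\ell$
commute with each other.
\end{lemma}

\begin{proof}
Let $\psi\in\dmr_0(\mu_N)[n]$. Both $p^\ell_*$ and $i_\ell^*$ take $y_{1,1}$ to $y_{1,1}$. So the regularization terms cancel in
$$
p^\ell_*(\psi_*)-i_\ell^*(\psi_*)=(p^\ell_*\psi-i_\ell^*\psi)_Y.
$$
The left-hand side is primitive by Lemma \ref{lemma:funct}. By \eqref{eq:k}, $p^\ell_*\psi-i_\ell^*\psi$ lies in
$\kk(\mu_{N/\ell})[n]$, so $D_\ell\psi\in O_\ell$.

On $O_\ell$, one has $D_\ell=\mathrm{id}-\ell^{-n}m_\ell^*$. The operator $m_\ell^*$ has only finitely many distinct powers, so each
of its eigenvalues is $0$ or a root of unity. Thus $\ell^n$ is not an eigenvalue, and $D_\ell$ is injective on the
finite-dimensional space $O_\ell$.

The $e_{\mu_\ell}$ commute with each other, and so do the $m_\ell^*$. Let $\ell'\neq\ell$. Then
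$m_{\ell'}^*(\xi_\chi)=\xi_{\chi^{\ell'}}$, and $\chi^{\ell'}$ is trivial on $\mu_\ell$ if and only if $\chi$ is. By
\eqref{eq:fourier}, $m_{\ell'}^*$ commutes with $e_{\mu_\ell}$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:dist}}\label{sect:proof:dist}

View the $D_\ell$ as endomorphisms of $\dmr_0(\mu_N)[n]$. By Lemma \ref{lemma:D}, this space is the direct sum of $\Ker D_\ell$ and
$O_\ell$, and $D_\ell$ is invertible on $O_\ell$. The projection on $O_\ell$ along $\Ker D_\ell$ is then a polynomial in $D_\ell$. So
these projections commute, and
$$
\dmr_0(\mu_N)[n]=\Big(\bigcap_{\ell|N}\Ker D_\ell\Big)\oplus\Big(\sum_{\ell|N}O_\ell\Big).
$$
The first summand is $\dmrd_0(\mu_N)[n]$ by \S\ref{sect:primes}. The second is $\bigoplus_{K\neq1}V_K[n]$, since each nontrivial
subgroup of $\mu_N$ contains some $\mu_\ell$. This is the first statement. Comparing it with Thm.~\ref{thm:dec}, we get
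$$
\dim\dmrd_0(\mu_N)[n]=\varepsilon_n+\dim\nn(\mu_N)[n]
$$
for all $N$. Formula \eqref{eq:dim:dist} now follows from Cor.~\ref{cor:dim}. \hfill\qed

\section{Computation of $\dmr_0(\Gamma)$ in depth one}\label{sect:depth:one}

Conditions \eqref{eq:parity} and \eqref{eq:gauss} are necessary by Prop.~\ref{prop:racinet} and Cor.~\ref{cor:gauss}. To prove that
they are sufficient, we pull back the elements $\psi_{n,N}$ along the characters of $\Gamma$ (\S\ref{sect:pull}). The results satisfy
the double shuffle equations with a wrong regularization term, and we show in \S\ref{sect:cancel} that \eqref{eq:gauss} makes the
errors cancel. Consequences are drawn in \S\ref{sect:conseq}. Throughout, $n\geq2$ is fixed.

\subsection{The elements $\psi_\chi$}\label{sect:pull}

View $\chi\in\hat\Gamma$ as a surjection $\Gamma\to\mu_M$, where $M$ is its order, and set
$\psi_\chi:=\chi^*\psi_{n,M}\in\Lib(X)[n]\otimes\C$. Its depth one part is $\lambda_n\circ\chi$. For a subgroup $H\subset\Gamma$, set
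$$
v_H:=\Big(\sum_{\sigma\in H}y_{1,\sigma}\Big)^n-y_{1,1}^n.
$$
As $\chi^*(y_{1,1})=\sum_{\sigma\in\Ker\chi}y_{1,\sigma}$, Lemma \ref{lemma:funct} shows that the element
\begin{equation}\label{eq:error}
\chi^*\big((\psi_{n,M})_*\big)=(\psi_\chi)_*+\frac{(-1)^{n-1}}n\lambda_n(1)\,v_{\Ker\chi}
\end{equation}
is primitive.

\begin{lemma}\label{lemma:span}
The $\lambda_n\circ\chi$, $\chi\in\hat\Gamma$, span the space of functions $\Gamma\to\C$ satisfying \eqref{eq:parity}.
\end{lemma}

\begin{proof}
One has $\Li_n\circ\chi=\sum_{m\geq1}m^{-n}\chi^m$. The series converges absolutely, so M\"obius inversion gives
$\chi=\sum_{m\geq1}\mu(m)m^{-n}\Li_n\circ\chi^m$. Hence the $\Li_n\circ\chi$ span the space of all functions on $\Gamma$. Now apply
the operator $f\mapsto(\sigma\mapsto f(\sigma)+(-1)^{n-1}f(\sigma^{-1}))$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:depth}}\label{sect:cancel}

The map $\psi\mapsto f_\psi$ is defined over $\Q$, so it suffices to find a preimage of $f$ over $\C$. By Lemma \ref{lemma:span},
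write $f=\sum_\chi c_\chi\,\lambda_n\circ\chi$. Set
$$
\psi:=\sum_\chi c_\chi\psi_\chi,\qquad E:=\lambda_n(1)\sum_\chi c_\chi v_{\Ker\chi}.
$$
Then $f_\psi=f$, and $\psi_*+\frac{(-1)^{n-1}}nE$ is primitive by \eqref{eq:error}. We claim that $E=0$.

Let $(\,,)$ be the bilinear form on $\C\langle Y\rangle$ for which the words are orthonormal. The element $v_H$ is the sum of the
words $y_{1,\sigma_1}\cdots y_{1,\sigma_n}$ with all $\sigma_i$ in $H$ and not all equal to $1$. So
$$
(v_K,v_H)=|K\cap H|^n-1.
$$
On the other hand, $\sum_{z\in\mu_m}\lambda_n(z)=m^{1-n}\lambda_n(1)$ for all $m\geq1$. Applying this to the group $\chi(K)$, of order
$|K|/|K\cap\Ker\chi|$, we get
$$
|K|^{n-1}\sum_{\sigma\in K}\lambda_n(\chi(\sigma))=|K\cap\Ker\chi|^n\,\lambda_n(1).
$$
Therefore, for each subgroup $K$,
$$
(v_K,E)=|K|^{n-1}\sum_{\sigma\in K}f(\sigma)-f(1),
$$
which is zero by \eqref{eq:gauss}. The real and imaginary parts of $E$ thus lie in the real span of the $v_K$ and are orthogonal to
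it. Since the form is positive definite on this span, $E=0$.

So $\psi_*$ is primitive. When $n=2$, one also has $f(1)=0$ by \eqref{eq:parity}. Hence $\psi\in\dmr_0(\Gamma)[n]\otimes\C$.
\hfill\qed

\subsection{Consequences}\label{sect:conseq}

Let $\iota(\Gamma)$ be the number of $\sigma\in\Gamma$ with $\sigma^2=1$, and let $c(\Gamma)$ be the number of cyclic subgroups of
$\Gamma$, the trivial one included.

\begin{cor}
The image of $\dmr_0(\Gamma)[n]$ under $\psi\mapsto f_\psi$ has dimension
$$
\frac{|\Gamma|-\iota(\Gamma)}2\quad\text{if $n$ is even},\qquad
\frac{|\Gamma|+\iota(\Gamma)}2-c(\Gamma)+\varepsilon_n(\Gamma)\quad\text{if $n$ is odd}.
$$
\end{cor}

\begin{proof}
For $n$ even, \eqref{eq:parity} implies \eqref{eq:gauss}. Let $n$ be odd. The conjunction of \eqref{eq:gauss} and $f(1)=0$ means that
the sum of $f$ over the set of generators of each cyclic subgroup vanishes. These $c(\Gamma)$ sets are disjoint and stable under
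inversion, so they impose independent conditions on the functions satisfying \eqref{eq:parity}. Dropping the condition $f(1)=0$ adds
$\varepsilon_n(\Gamma)$ to the dimension, by Thm.~\ref{thm:dec} (a).
\end{proof}

For $\Gamma=\mu_N$, the distribution relations of depth one are
\begin{equation}\label{eq:dist:one}
f(z)=d^{n-1}\sum_{w^d=z}f(w)\qquad(d|N,\ z\in\mu_{N/d}).
\end{equation}
Those with $z=1$ are the relations \eqref{eq:gauss}.

\begin{cor}
The relations \eqref{eq:dist:one} hold for the depth one parts of all elements of $\dmr_0(\mu_N)$ of all degrees $n\geq2$ if and only
if $N$ is $1$, $4$ or a prime.
\end{cor}

\begin{proof}
If $N$ is $1$ or a prime, all nontrivial relations \eqref{eq:dist:one} have $z=1$. If $N=4$, the only other one is
$f(-1)=2^{n-1}(f(i)+f(-i))$. By \eqref{eq:gauss} for $\mu_2$ and $\mu_4$, both sides are equal to $(2^{1-n}-1)f(1)$.

Any other $N$ has a prime divisor $\ell$ with $N/\ell\geq3$. Let $n$ be even. There is a nonzero function $f$ on $\mu_N$ which is
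invariant under $\mu_\ell$ and satisfies $f(z^{-1})=-f(z)$. It is a depth one part by Thm.~\ref{thm:depth}. For this function,
\eqref{eq:dist:one} with $d=\ell$ would give $f(w^\ell)=\ell^nf(w)$ for all $w$, which fails where $|f|$ is maximal.
\end{proof}

\begin{remark}
Although \eqref{eq:gauss} involves only depth one, for $n$ odd it cannot be derived without the harmonic relations of depth $n$.
Indeed, let $\chi$ be the trivial character. By \eqref{eq:error}, $(\psi_\chi)_*$ differs from a primitive element by a polynomial in
the $y_{1,\sigma}$. So the Lie polynomial $\psi_\chi$ satisfies all components of total depth $<n$ of the equation
$\Delta_*(\psi_*)=\psi_*\otimes1+1\otimes\psi_*$. Its depth one part is a nonzero constant, which violates \eqref{eq:gauss} for every
$K\neq1$.
\end{remark}

\end{document}
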